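\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Semiconvexity estimates for integro-differential equations]{A short proof of semiconvexity estimates for nonlinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local semiconvexity estimates of Ros-Oton, Torres-Latorre, and Weidner for nonlocal Bellman equations and obstacle problems. It consists in evaluating the equation at a maximum point of a weighted second difference of the solution. The argument applies directly to viscosity solutions, and it needs no Bernstein inequality, no approximation by smooth solutions, and no previous regularity estimate. Independently, we prove their Bernstein inequalities by completing a square, with an explicit constant.
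\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with one-sided bounds on second derivatives for nonlinear equations built from operators
\[
Lu(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\dd y .
\]
The kernel $K$ is even and, for some $s\in(0,1)$ and $0<\lambda\le\Lambda$, it is subject to the conditions
\begin{gather}
\lambda|y|^{-n-2s}\le K(y)\le\Lambda|y|^{-n-2s},\tag{$K_{\asymp}$}\label{K0}\\
|\nabla K(y)|\le\Lambda|y|^{-1}K(y),\tag{$C^1$}\label{K1}\\
|D^2K(y)|\le\Lambda|y|^{-2}K(y).\tag{$C^2$}\label{K2}
\end{gather}
As in \cite{RTW25}, we write $L\in\cL_s(\lambda,\Lambda;1)$ when the first two hold, and $L\in\cL_s(\lambda,\Lambda;2)$ when all three hold.

\subsection{Fully nonlinear equations}

Consider a Bellman operator
\begin{equation}\label{eq:I}
\I u=\inf_{\gamma\in\Gamma}\{L_\gamma u-c_\gamma\},\qquad
L_\gamma\in\cL_s(\lambda,\Lambda;2),\qquad
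A:=\sup_{\gamma\in\Gamma}\|c_\gamma\|_{C^{1,1}(B_1)}<\infty .
\end{equation}
Interior $C^{1+\eps}$ and $C^{2s+\eps}$ estimates for such equations go back to Caffarelli and Silvestre \cite{CaSi09,CaSi11a,CaSi11b}. Cabr\'e, Dipierro, and Valdinoci \cite{CDV22} obtained a priori semiconvexity estimates when the $L_\gamma$ are affine images of $(-\Delta)^s$, and asked about general kernels. Their question was answered by Ros-Oton, Torres-Latorre, and Weidner \cite[Theorems 1.1 and 4.2]{RTW25}, whose result we reprove here.

\begin{theorem}\label{thm:FN}
Let $s\in(0,1)$, let $\I$ be as in \eqref{eq:I}, and let $u\in C(B_1)\cap L^\infty(\R^n)$ be a viscosity solution of $\I u=0$ in $B_1$. Then, in the convexity sense,\footnote{By $\partial^2_{ee}u\ge -M$ for all $e\in\Sph$ we mean that $u+\frac M2|x|^2$ is convex.}
\[
\partial^2_{ee}u\ge-C\big(\|u\|_{L^\infty(\R^n)}+A\big)\quad\text{in }B_{1/2}
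\]
for all $e\in\Sph$, with $C=C(n,s,\lambda,\Lambda)$.
\end{theorem}

The only earlier proof we know of is that of \cite{RTW25}. It first derives a one-sided Bernstein inequality from a decomposition of the kernel and a pointwise interpolation inequality. A maximum principle then bounds the second derivatives of smooth solutions from below in terms of their gradient. Two further theorems finish the proof: the approximation of viscosity solutions by smooth ones \cite{Fer24}, and the Lipschitz estimate of \cite{CaSi11a}.

Our proof uses neither of these inequalities and neither of these theorems. It is given in full in Sections \ref{sec:prelim}--\ref{sec:FN}, starting from the definition of viscosity solution, and the Lipschitz estimate is part of its conclusion.

\subsection{Obstacle problems}

Semiconvexity is also the starting point of the regularity theory for nonlocal obstacle problems \cite{Sil07,CRS17,FRS23}. For problems posed in $\R^n$ it follows by comparing the solution with its translates. The local estimate for general kernels is again due to \cite{RTW25}. The argument that gives Theorem \ref{thm:FN} gives it as well, and only requires a $C^{1,1}$ obstacle.

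\begin{theorem}\label{thm:OP}
Let $s\in(0,1)$, $L\in\cL_s(\lambda,\Lambda;2)$, and $\phi\in C^{1,1}(B_1)$. Let $u\in C(B_1)\cap L^\infty(\R^n)$ be a viscosity solution of $\min\{Lu,u-\phi\}=0$ in $B_1$. Then
\begin{equation}\label{eq:OP1}
\partial_{ee}^2u\ge-C\big(\|u\|_{L^\infty(\R^n)}+\|\phi\|_{C^{1,1}(B_1)}\big).
\end{equation}
If $\phi\in C^{2+2s+\eps}(\R^n)$ for some $\eps>0$, then also
\begin{align}
\partial_{ee}^2(u-\phi)&\ge-C\big(\|u-\phi\|_{L^\infty(\R^n)}+\|L\phi\|_{C^{1,1}(B_1)}\big),\label{eq:OP2}\\
\partial_{ee}^2u&\ge-C\big(\|u\|_{L^\infty(\R^n)}+\|\phi\|_{L^\infty(\R^n)}+\|L\phi\|_{C^{1,1}(B_1)}\big).\label{eq:OP3}
\end{align}
These estimates hold in the convexity sense in $B_{1/2}$, for all $e\in\Sph$, with $C=C(n,s,\lambda,\Lambda)$.
\end{theorem}

The proof of \cite[Theorem 1.2]{RTW25} begins by replacing $u$ with $u-\phi$, and what it establishes is \eqref{eq:OP2}. The statement there has to be read with this normalization: we show in the Appendix that $\|\phi\|_{L^\infty(\R^n)}$ cannot be dropped from \eqref{eq:OP3}.

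\subsubsection*{Convexity of blow-ups}

The results of \cite{RTW25} on optimal regularity and on the free boundary depend on the Bernstein technique only through the convexity statement in \cite[Theorem 1.5]{RTW25}. Our method covers this too. We write $D_hu=(u(\cdot+h)-u)/|h|$.

\begin{theorem}[Convexity of blow-ups]\label{thm:blowup}
Let $s\in(0,1)$, $L\in\cL_s(\lambda,\Lambda;1)$, and $0<\alpha<\min\{s,1-s\}$. Let $u_0\in C^{0,1}_{loc}(\R^n)\cap C^{2s+\eps}_{loc}(\R^n)$ be nonnegative. Assume that $L(D_hu_0)\ge0$ in $\{u_0>0\}$ for all $h\ne0$, and that $\|\nabla u_0\|_{L^\infty(B_\rho)}\le N\rho^{s+\alpha}$ for some $N$ and all $\rho\ge1$. Then $u_0$ is convex.
\end{theorem}

\subsection{A weighted maximum principle}

The idea is easiest to see for a smooth solution with $|u|\le1$ and $c_\gamma=0$. Let $w=-\partial^2_{ee}u$, let $\eta$ be a cutoff function, and let $x$ be a positive maximum point of $\eta^2w$. The operator $L$ that is active at $x$ satisfies $Lw(x)\le0$. Now split $Lw(x)$ at the distance $r=\theta\eta(x)$. By maximality, the short jumps contribute at least $-C\theta^2r^{-2s}w(x)$. After two integrations by parts, the long jumps contribute at least $cr^{-2s}w(x)-Cr^{-2-2s}$. For small $\theta$ this forces $r^2w(x)\le C$, which is the desired bound on $\eta^2w$.

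Each ingredient has a history. The lower bound for a nonlocal operator at a maximum of a derivative, obtained by truncating the kernel and integrating by parts, is the nonlinear maximum principle of Constantin and Vicol \cite[Theorem 2.1]{CoVi12}; see \cite{CoIg17} for a version in domains. Our Lemma \ref{lem:key} is a weighted form of it. Splitting the kernel at a distance proportional to $\eta(x)$ is an idea of \cite{RTW25}, where it serves to prove the Bernstein inequality. To handle viscosity solutions we maximize over three points, as Ishii and Lions \cite{IsLi90} did for second order equations. Mou \cite{Mou16} used that device for integro-differential equations in all of $\R^n$ with a sufficiently coercive zeroth order term. Our observation is that the long jumps provide such a term, with a coefficient large enough to pay for the localization.

\subsection{Bernstein technique for nonlocal operators}

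We do not need the Bernstein inequalities \cite[Theorems 1.6 and 1.8]{RTW25} for any of the results above. They answer questions of \cite{CDV22} in their own right, however, and they too have a short proof.

\begin{theorem}\label{thm:Bernstein}
Let $s\in(0,1)$, $L\in\cL_s(\lambda,\Lambda;1)$, $e\in\Sph$, and $0\le\eta\in C^{1,1}(\R^n)$. Let
\[
\sigma\ge\sigma_0:=16(\Lambda+2)^2\|\eta\|^2_{C^{1,1}(\R^n)} .
\]
Then, for every $v\in L^\infty(\R^n)$ with $v,\partial_ev\in C^{2s+\eps}_{loc}(\R^n)$, we have in $\R^n$
\begin{align}
L\big(\eta^2(\partial_ev)_+^2+\sigma v^2\big)&\le2\eta^2(\partial_ev)_+L(\partial_ev)+2\sigma vLv,\label{eq:B1}\\
L\big(\eta^2(\partial_ev)^2+\sigma v^2\big)&\le2\eta^2\,\partial_ev\,L(\partial_ev)+2\sigma vLv.\label{eq:B2}
\end{align}
\end{theorem}

The estimates for difference quotients in \cite[Proposition 1.9]{RTW25} are the special case $v=\int_0^1u(\cdot+th)\dd t$, $e=h/|h|$, in which $\partial_ev=D_hu$.

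\begin{remark}
The constant in Theorem \ref{thm:FN} is allowed to depend on $s$, exactly as in \cite[Theorem 1.1]{RTW25}, and the one produced by our direct argument blows up as $s\nearrow1$. It is noted in \cite[Remark 4.3]{RTW25} that the Bernstein technique gives a constant that stays bounded for kernels normalized by the factor $1-s$. For this refinement we simplify only the Bernstein inequality: since $\sigma_0$ involves just $\eta$ and the constant in \eqref{K1}, Theorem \ref{thm:Bernstein} can be inserted in \cite[Section 4]{RTW25} with no loss of uniformity.
\end{remark}

\subsection{Outline}

Section \ref{sec:prelim} fixes notation and contains two elementary lemmas. The weighted maximum principle is proved in Section \ref{sec:key}. From it we deduce Theorem \ref{thm:FN} in Section \ref{sec:FN}, and Theorems \ref{thm:OP} and \ref{thm:blowup} in Section \ref{sec:OP}. Theorem \ref{thm:Bernstein} is proved in Section \ref{sec:Bernstein}, which relies only on Lemma \ref{lem:weight}.

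\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes constants depending only on $n,s,\lambda,\Lambda$. Matrices carry the operator norm, and $\|f\|_{C^{1,1}}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}+\|D^2f\|_{L^\infty}$. For $a,b,y\in\R^n$ we set
\[
\delta_{a,b}f(x)=2f(x)-f(x+a)-f(x+b),\qquad \delta_yf=\delta_{y,-y}f .
\]
Since $K$ is even, $Lf(x)=\frac12\int_{\R^n}\delta_yf(x)K(y)\dd y$. We say that $Lf(x)$ \emph{exists} if this integral converges absolutely. Taylor's formula
\[
\delta_{a,b}f(x)=-(a+b)\cdot\nabla f(x)-\int_0^1(1-t)\big[D^2f(x+ta)a\cdot a+D^2f(x+tb)b\cdot b\big]\dd t
\]
gives, by approximation, the bounds
\begin{align}
|\delta_{a,b}f(x)|&\le\big(|a+b|+|a|^2+|b|^2\big)\|f\|_{C^{1,1}(B_1)}\qquad\text{if }x,\,x+a,\,x+b\in B_1,\label{eq:T1}\\
\|\delta_{a,b}f\|_{L^1(\R^n)}&\le\big(|a+b|+|a|^2+|b|^2\big)\big(\|\nabla f\|_{L^1(\R^n)}+\|D^2f\|_{L^1(\R^n)}\big).\label{eq:T2}
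\end{align}

\begin{definition}[Viscosity solutions]\label{def:visc}
Let $u\in C(B_1)\cap L^\infty(\R^n)$ and let $\Omega\subset B_1$ be open. We write $\I u\le0$ (resp.\ $\I u\ge0$) in $\Omega$ if the following holds. Whenever a $C^2$ function $\psi$ touches $u$ from above (resp.\ below) at $x$ in a ball $\overline{B_\rho(x)}\subset\Omega$, the function $u_\rho$ equal to $\psi$ in $B_\rho(x)$ and to $u$ elsewhere satisfies $\I u_\rho(x)\le0$ (resp.\ $\I u_\rho(x)\ge0$).

A viscosity solution of $\I u=0$ satisfies both inequalities. A viscosity solution of $\min\{\I u,u-\phi\}=0$ in $B_1$ satisfies $u\ge\phi$ and $\I u\ge0$ in $B_1$, and $\I u\le0$ in $B_1\cap\{u>\phi\}$.
\end{definition}

At a touching point the equation holds classically. This is \cite[Lemma 3.3]{CaSi09}, and we recall its proof.

\begin{lemma}\label{lem:touch}
Let $\I$ be as in \eqref{eq:I}. If $\I u\le0$ in $\Omega$ and a $C^2$ function touches $u$ from above at $x\in\Omega$, then $L_\gamma u(x)$ exists for every $\gamma$, and $\inf_\gamma\{L_\gamma u(x)-c_\gamma(x)\}\le0$. The same holds with both inequalities reversed if $u$ is touched from below.
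\end{lemma}

\begin{proof}
Let $\psi$ touch $u$ from above in $\overline{B_{\rho_0}(x)}\subset\Omega$, and put $g(y)=|(\psi-u)(x+y)|\,|y|^{-n-2s}$. For $\rho<\rho_0$, condition \eqref{K0} gives
\[
0\ge\I u_\rho(x)\ge\I u_{\rho_0}(x)+\lambda\int_{B_{\rho_0}\setminus B_\rho}g .
\]
As $\I u_{\rho_0}(x)$ is finite, $g\in L^1(B_{\rho_0})$. Hence $L_\gamma u(x)$ exists, and $|L_\gamma u(x)-L_\gamma u_\rho(x)|\le\Lambda\int_{B_\rho}g$ tends to $0$ as $\rho\to0$, uniformly in $\gamma$. This proves the first assertion. For the second, use $0\le\I u_\rho(x)\le\I u_{\rho_0}(x)-\lambda\int_{B_{\rho_0}\setminus B_\rho}g$ instead.
\end{proof}

The only property of cutoff functions that we need is the following.

\begin{lemma}\label{lem:weight}
Let $0\le\eta\in C^{1,1}(\R^n)$ and $E=\|\eta\|_{C^{1,1}(\R^n)}$. If $\eta(x)>0$ and $R=\eta(x)/(4E)$, then $q(y)=\eta^2(x)/\eta^2(x+y)$ is well defined in $B_R$, and
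\[
\frac{q(y)+q(-y)}2\le1+\frac{|y|^2}{R^2}\qquad\text{for }y\in B_R .
\]
\end{lemma}

\begin{proof}
In $B_R(x)$ we have $\eta\ge\frac34\eta(x)$ and $|D^2(\eta^{-2})|=\eta^{-4}|6\nabla\eta\otimes\nabla\eta-2\eta D^2\eta|\le8E^2\eta^{-4}$. Therefore $|D^2q|\le8(4/3)^4E^2\eta^{-2}(x)\le2R^{-2}$ in $B_R$. Since $q(0)=1$, Taylor's formula gives the claim.
\end{proof}

\section{The key estimate}\label{sec:key}

In Sections \ref{sec:key}--\ref{sec:OP}, we fix an even function $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta\equiv1$ in $B_{1/2}$. For $0<r\le1$ we define the truncated kernel
\[
K_r(y)=\big(1-\eta(y/r)\big)K(y).
\]
It vanishes in $B_{r/2}$ and equals $K$ outside $B_r$. If $L\in\cL_s(\lambda,\Lambda;j)$ with $j\in\{1,2\}$, then the Leibniz rule gives
\begin{equation}\label{eq:Kr}
|D^jK_r(y)|\le C|y|^{-n-2s-j}\,\mathbf 1_{\{|y|\ge r/2\}},\qquad\text{so}\qquad\|D^jK_r\|_{L^1(\R^n)}\le Cr^{-2s-j}.
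\end{equation}

\begin{lemma}[Weighted maximum principle]\label{lem:key}
There are $\theta\in(0,1)$ and $c_0>0$, depending only on $n,s,\lambda,\Lambda$, with the following property. Let $K$ be even and satisfy \eqref{K0}, and let $(1+|\cdot|)^{-n-2s}w\in L^1(\R^n)$. Assume that $\eta^2w$ attains a positive maximum at $x$ and that $Lw(x)$ exists. Then
\[
c_0\,r^{-2s}w(x)\le Lw(x)+(w*K_r)(x),\qquad\text{where }r=\theta\eta(x).
\]
\end{lemma}

\begin{proof}
Let $E,R,q$ be as in Lemma \ref{lem:weight}, and define $\theta$ by
\[
\frac{r^2}{R^2}=(4E\theta)^2=\frac{(1-s)\lambda}{2\Lambda}<1 .
\]
For $y\in B_r$, maximality gives $w(x\pm y)\le q(\pm y)w(x)$, and so $\frac12\delta_yw(x)\ge-R^{-2}|y|^2w(x)$. Writing $K=K_r+(K-K_r)$, we obtain
\begin{align*}
Lw(x)+(w*K_r)(x)&=w(x)\int_{\R^n}K_r(y)\dd y+\frac12\int_{B_r}\delta_yw(x)\,(K-K_r)(y)\dd y\\
&\ge w(x)\left(\int_{\R^n\setminus B_r}K(y)\dd y-\frac1{R^2}\int_{B_r}|y|^2K(y)\dd y\right)\\
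&\ge|\Sph|\left(\frac{\lambda}{2s}-\frac{\Lambda}{2(1-s)}\,\frac{r^2}{R^2}\right)r^{-2s}w(x).
\end{align*}
The last bracket is at least $\lambda/4$.
\end{proof}

\section{Application to fully nonlinear equations}\label{sec:FN}

We prove a single estimate that contains both Theorem \ref{thm:FN} and Theorem \ref{thm:OP}.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, let $\I$ be as in \eqref{eq:I}, and let $\phi\in C^{1,1}(B_1)$. Let $u\in C(B_1)\cap L^\infty(\R^n)$ be a viscosity solution of $\min\{\I u,u-\phi\}=0$ in $B_1$, and set $N=\|u\|_{L^\infty(\R^n)}+\|\phi\|_{C^{1,1}(B_1)}+A$. Then
\begin{equation}\label{eq:main}
2u(x)-u(x+a)-u(x+b)\le CN\big(|a+b|+|a|^2+|b|^2\big)
\end{equation}
for all $x\in B_{1/2}$ and $|a|,|b|\le1/8$. In particular, $|\nabla u|\le CN$ and, in the convexity sense, $\partial^2_{ee}u\ge-CN$ in $B_{1/2}$ for all $e\in\Sph$.
\end{theorem}

\begin{proof}
Dividing $u$, $\phi$, and the $c_\gamma$ by a constant, we may assume that $N=1$. For $\kappa>0$, consider the smooth positive function
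\[
\omega(a,b)=\sqrt{\kappa^2+|a+b|^2}+|a|^2+|b|^2
\]
and the number
\[
M=\max\left\{\eta^2(x)\,\frac{\delta_{a,b}u(x)}{\omega(a,b)}\ :\ |x|\le\tfrac34,\ \ |a|,|b|\le\tfrac18\right\}.
\]
The maximum is attained, since $u$ is continuous in $\overline{B_{7/8}}$. It suffices to show that $M\le C$ independently of $\kappa$, as \eqref{eq:main} then follows by letting $\kappa\to0$. We may thus assume $M>256$. Fix a maximum point $(x,a,b)$, and define on $\R^n$ the bounded function
\[
w=\frac{\delta_{a,b}u}{\omega(a,b)} .
\]
Then $\eta^2w$ attains its maximum $M$ at $x$. In particular, $\eta(x)>0$ and $w(x)>256$.

\smallskip
\textbf{Step 1:} We claim that, for some $\gamma\in\Gamma$, the value $L_\gamma w(x)$ exists and is at most $3$.

Since $|\delta_{a,b}u|\le4$, we have $\omega(a,b)<1/64$, and hence $|a|,|b|<1/8$. Moreover $u(x)>\phi(x)$, because otherwise $u\ge\phi$ and \eqref{eq:T1} would give $w(x)\le\delta_{a,b}\phi(x)/\omega(a,b)\le1$.

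By the definition of $M$, for all $(x',y',z')$ close to $(x,x+a,x+b)$ we have
\[
2u(x')-u(y')-u(z')\le M\,\eta^{-2}(x')\,\omega(y'-x',z'-x'),
\]
with equality at $(x,x+a,x+b)$. The right hand side is smooth near this point. Freezing two of the three variables at a time, we see that smooth functions touch $u$ from above at $x$, and from below at $x+a$ and at $x+b$. By Lemma \ref{lem:touch}, there is $\gamma\in\Gamma$ such that
\[
L_\gamma u(x)\le c_\gamma(x)+\omega(a,b),\qquad L_\gamma u(x+a)\ge c_\gamma(x+a),\qquad L_\gamma u(x+b)\ge c_\gamma(x+b).
\]
(The last two inequalities hold for every $\gamma$.) Translation invariance and \eqref{eq:T1} now give
\[
L_\gamma w(x)\le\frac{\delta_{a,b}c_\gamma(x)}{\omega(a,b)}+2\le3 .
\]

\smallskip
\textbf{Step 2:} Let $K$ be the kernel of $L_\gamma$, and let $r=\theta\eta(x)\le1$. Translations commute with convolution, so \eqref{eq:T2} and \eqref{eq:Kr} yield
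\[
(w*K_r)(x)=\frac{(u*\delta_{a,b}K_r)(x)}{\omega(a,b)}\le\|\nabla K_r\|_{L^1(\R^n)}+\|D^2K_r\|_{L^1(\R^n)}\le Cr^{-2-2s}.
\]
By Lemma \ref{lem:key} and Step 1, $c_0r^{-2s}w(x)\le3+Cr^{-2-2s}$. Therefore
\[
M=\theta^{-2}r^2w(x)\le C,
\]
and \eqref{eq:main} is proved.

\smallskip
Taking $b=0$ in \eqref{eq:main} gives the Lipschitz bound. Taking $b=-a$ shows that the continuous function $U=u+C|\cdot|^2$ satisfies $\delta_aU\le0$ in $B_{1/2}$ for $|a|\le1/8$. The mollifications of $U$ then have nonnegative Hessian, so $U$ is convex in $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FN}]
A solution of $\I u=0$ in $B_1$ also solves $\min\{\I u,u-\phi\}=0$ in $B_1$ for the constant obstacle $\phi\equiv-\|u\|_{L^\infty(\R^n)}$. Hence Theorem \ref{thm:main} applies.
\end{proof}

\section{Application to the obstacle problem}\label{sec:OP}

\subsection{Semiconvexity estimates}

These are special cases of the results in Section \ref{sec:FN}.

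\begin{proof}[Proof of Theorem \ref{thm:OP}]
Estimate \eqref{eq:OP1} is Theorem \ref{thm:main} with $\I=L$. If $\phi\in C^{2+2s+\eps}(\R^n)$, then $f=L\phi\in C^{1,1}(B_1)$. Adding $\phi$ to the test functions, we see that $v=u-\phi$ is a viscosity solution of $\min\{Lv+f,v\}=0$ in $B_1$, so Theorem \ref{thm:main} gives \eqref{eq:OP2}. Finally, Theorem \ref{thm:FN}, applied to the linear equation $L\phi-f=0$, gives $\partial_{ee}^2\phi\ge-C(\|\phi\|_{L^\infty(\R^n)}+\|f\|_{C^{1,1}(B_1)})$ in $B_{1/2}$. Adding this to \eqref{eq:OP2} proves \eqref{eq:OP3}.
\end{proof}

\subsection{Convexity of blow-ups}

Here the gradient is already under control. We therefore move only one difference onto the kernel, and \eqref{K1} suffices. The rescaling is the one used in \cite{RTW25}.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
For $\rho\ge1$, the function $u=\rho^{-1-s-\alpha}u_0(\rho\,\cdot)$ satisfies the assumptions with the same constants, for the kernel $\rho^{n+2s}K(\rho\,\cdot)$. We call this kernel $K$ again. For $0<|h|\le1$, let
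\[
w=\frac{\delta_hu}{|h|^2}=-\frac{D_hu+D_{-h}u}{|h|}=D_{-h}D_hu .
\]
Note that $|D_{\pm h}u(z)|\le N(1+|z|)^{s+\alpha}$, where $s+\alpha<2s$.

Suppose that $\eta^2w$ has a positive maximum, attained at $x$. Since $u\ge0$ and $w(x)>0$, we have $u(x)>0$, and hence $Lw(x)\le0$. Let $r=\theta\eta(x)$. Lemma \ref{lem:key}, the inequality $|D_{-h}K_r(y)|\le\int_0^1|\nabla K_r(y-th)|\dd t$, and \eqref{eq:Kr} give
\[
c_0r^{-2s}w(x)\le(D_hu*D_{-h}K_r)(x)\le N\int_{\R^n}(3+|y|)^{s+\alpha}|\nabla K_r(y)|\dd y\le CNr^{-1-2s}.
\]
Thus $\eta^2(x)w(x)\le\theta^{-1}rw(x)\le CN$. In all cases, $w\le CN$ in $B_{1/2}$. In terms of $u_0$, this says that
\[
\delta_hu_0\le CN\rho^{s+\alpha-1}|h|^2\quad\text{in }B_{\rho/2},\qquad\text{for }|h|\le\rho .
\]
Since $s+\alpha<1$, letting $\rho\to\infty$ gives $\delta_hu_0\le0$ in $\R^n$ for every $h$. So $u_0$ is convex.
\end{proof}

\section{Key estimates for the Bernstein technique}\label{sec:Bernstein}

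In this section $\eta$ is any nonnegative function in $C^{1,1}(\R^n)$. We start from the pointwise reformulation of the Bernstein inequality used in \cite{CDV22,RTW25}. We then bound the square of $\partial_ev$ from below by a suitable tangent line. What remains is linear in $\partial_ev$, and one integration by parts finishes the proof.

No growth condition is imposed on $\partial_ev$ in Theorem \ref{thm:Bernstein}. Accordingly, all integrals below, including those defining $L$, are limits as $k\to\infty$ of integrals over $B_k\setminus B_{1/k}$. They converge at the origin by the regularity of $v$ and $\partial_e v$. The integral defining $L(\partial_ev)$ converges at infinity by \eqref{K1} and an integration by parts, since $v$ is bounded. Thus the right hand sides of \eqref{eq:B1} and \eqref{eq:B2} are finite, and the left hand sides belong to $[-\infty,\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
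By translation, it is enough to argue at $x=0$. Write
\[
w=\partial_ev,\qquad p=w_+(0),\qquad \eta_0=\eta(0).
\]
Inequality \eqref{eq:B2} is unchanged under $v\mapsto-v$, so in proving it we may assume $w(0)\ge0$. It then follows from \eqref{eq:B1}, because $w^2\ge w_+^2$ with equality at $0$. Expanding both sides, we see that \eqref{eq:B1} is equivalent to
\begin{equation}\label{eq:goal}
\int FK+\sigma\int\big(v-v(0)\big)^2K\ge0,\qquad\text{where }F=\eta^2w_+^2-2\eta_0^2p\,w+\eta_0^2p^2 .
\end{equation}
This is clear if $\eta_0p=0$, so let $\eta_0p>0$. Take $R$ and $q=\eta_0^2/\eta^2$ from Lemma \ref{lem:weight}, extend $q$ by zero outside $B_R$, and put
\[
m(y)=\min\big\{1,|y|^2/R^2\big\}.
\]

\smallskip
\textbf{Step 1:} For any $\tau\ge0$ we have $w_+^2\ge2\tau w-\tau^2$. We choose $\tau=p(1-m)q$, so that $\eta^2\tau=\eta_0^2p(1-m)$ in $\R^n$. This gives
\[
F\ge\eta_0^2p^2\big(1-(1-m)^2q\big)-2\eta_0^2p\,mw .
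\]
By Lemma \ref{lem:weight}, the even part of $(1-m)^2q$ is at most $(1-m)^2(1+m)\le1-m$. Since $K$ is even,
\begin{equation}\label{eq:step1}
\int FK\ge\eta_0^2p^2\int mK-2\eta_0^2p\int w\,mK .
\end{equation}

\smallskip
\textbf{Step 2:} By \eqref{K1} and the inequalities $|\nabla m|\le2m/|y|$ and $\sqrt m\le|y|/R$,
\[
|\nabla(mK)|\le(\Lambda+2)\frac{mK}{|y|}\le\frac{\Lambda+2}{R}\sqrt m\,K=\frac{\sqrt{\sigma_0}}{\eta_0}\sqrt m\,K .
\]
We write $w=\partial_e(v-v(0))$ and integrate by parts. The boundary term on $\partial B_k$ is $O(k^{-1-2s})$. The one on $\partial B_{1/k}$ is $O(k^{2s-1-\min\{1,2s\}})$, because $|v(y)-v(0)|=O(|y|^{\min\{1,2s\}})$. Both tend to zero, and therefore
\[
2\eta_0^2p\int w\,mK\le2\int\eta_0p\sqrt m\cdot\sqrt{\sigma_0}\,|v-v(0)|\,K\le\eta_0^2p^2\int mK+\sigma_0\int\big(v-v(0)\big)^2K .
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:goal}.
\end{proof}

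\section{Appendix}

We check that \eqref{eq:OP3} is false without the term $\|\phi\|_{L^\infty(\R^n)}$. This fact is not used in any of the proofs above.

Let $n\ge2$, $L=(-\Delta)^s$, and $u_k(x)=(1+k^2|x|^2)^{-(n-2s)/2}$. It is classical that $Lu_k$ is a positive multiple of $u_k^{(n+2s)/(n-2s)}$, so $Lu_k>0$. By the main theorem of \cite{DSV17}, every function in $C^4(\overline{B_3})$ can be approximated in $C^4(B_3)$ by compactly supported functions that are $s$-harmonic in $B_3$. After a mollification, we obtain $g_k\in C_c^\infty(\R^n)$ with $Lg_k=0$ in $B_2$ and $\|u_k-g_k\|_{C^4(B_2)}\le1$.

Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta\equiv1$ in $B_1$, and set $\phi_k=g_k+\zeta(u_k-g_k)\in C_c^\infty(\R^n)$. Then $\phi_k=u_k$ in $B_1$, so $\min\{Lu_k,u_k-\phi_k\}=0$ in $B_1$. Moreover,
\[
\|u_k\|_{L^\infty(\R^n)}=1,\qquad\|L\phi_k\|_{C^{1,1}(B_1)}\le C\|\zeta(u_k-g_k)\|_{C^4(\R^n)}\le C,
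\]
whereas $\partial^2_{ee}u_k(0)=-(n-2s)k^2\to-\infty$.

\end{document}
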